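\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand*{\A}{\mathcal{A}}
\newcommand*{\DSum}[2]{\mathit{DS}(#1,#2)}
\newcommand*{\gap}{\mathsf{gap}}
\newcommand*{\floor}[1]{\lfloor #1\rfloor}

\title{Discounted-sum comparators by an exchange of suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discounted-sum comparator is an automaton that checks whether the discounted
sums of two weight sequences stand in a given relation. Bansal, Chaudhuri and
Vardi showed that, for a rational discount-factor, such comparators are
$\omega$-regular exactly when the discount-factor is an integer.

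We give a short, self-contained proof for all six order and equality relations,
including the exact dependence on the bound on weights. The simplification lies
in the non-integer case. We cut a single tied pair of sequences at two positions
and exchange the suffixes, which breaks the tie once in each direction. For
suitable positions, a given B\"uchi automaton treats the three pairs alike, so
it is a comparator for none of the relations. The argument needs no case
analysis, no description of the right congruence, and no closure property of
B\"uchi automata. In the integer case we use the known gap automaton, whose
correctness follows from the same identity as the exchange.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

To verify one quantitative system against another, one has to decide which of
two runs has the greater value. \emph{Comparator automata}, introduced by
Bansal, Chaudhuri and Vardi~\cite{BCV22}, turn this decision into membership in
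a language of infinite words. If that language is $\omega$-regular, then
quantitative questions can be handed over to algorithms for B\"uchi automata.

The main theorem of~\cite{BCV22} determines when this is possible for the
discounted sum. Let $d>1$ be a rational discount-factor and let $R$ be any of
$<,\leq,=,\neq,\geq,>$. Then \emph{the comparator for $R$ is $\omega$-regular
for every bound $\mu$ on the weights iff $d$ is an integer}
\cite[Theorems~4.2 and~4.11, Corollary~4.12]{BCV22}. In the integer case the
comparator has size polynomial in $\mu$, which is what places discounted-sum
inclusion in \textsf{PSPACE} for numbers written in unary.

In this paper we reprove the theorem from one identity, obtained by cutting a
discounted sum in two. For non-integer $d$, the proof becomes simpler once we
aim for a stronger statement that mentions no relation at all:
\begin{quote}
If $\mu\geq d-1$, then every B\"uchi automaton gives the same answer on three
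pairs of sequences: one in which the first sum is smaller, one in which the sums
are equal, and one in which the first sum is larger.
\end{quote}
The tied pair consists of two expansions of the number $1$. The other two pairs
are assembled from its own prefixes and suffixes, so nothing else has to be
constructed.

Definitions are collected in \S\ref{Sec:Prelims}. The theorem and the identity
appear in \S\ref{Sec:DS}, followed by the non-integer case
(\S\ref{Sec:Rational}) and the integer case (\S\ref{Sec:Integer}). No external
result is used in the proof. Some consequences are noted in
\S\ref{Sec:Conclusion}.

\subsection{Related work}\label{Sec:Related}

\paragraph{Non-integer discount-factors.}
The proof in~\cite{BCV22} goes through cut-point languages. For $1<d<2$ it
quotes a theorem of Chatterjee, Doyen and Henzinger~\cite{CDH09}. For $d>2$ it
extends their argument: a case analysis produces a word whose prefixes are all
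``ambiguous'', and a repetition in the automaton yields a polynomial equation
for $d$. Closure properties then carry the result over to comparators.

The simplest earlier proof we know is due to Bouyer, Randour and
Vandenhove~\cite[\S6.1]{BRV23}. They treat the relation $\geq$ and obtain the
exact threshold $\mu\geq d-1$. They first identify the classes of the right
congruence with (truncated) gaps, using the fact that the discounted sums fill an
interval. They then follow denominators along a greedy sequence to obtain
infinitely many gaps. Closure properties transfer non-regularity from $\geq$ to
the other inequalities, but not to $=$ or $\neq$. Equality has been studied
separately in numeration theory. Frougny and Pelantov\'a~\cite{FP15} settle it
for all real bases, by way of a criterion from~\cite{Fro92} and results on the
accumulation points of spectra.

Our proof keeps the greedy sequence and removes the steps around it. We do not
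show that the sums fill an interval, or determine which prefixes are equivalent,
or reduce one relation to another, or split the range of $d$. A single exchange
of suffixes does the work of all these steps.

The remaining ingredients are classical. The greedy expansion is
R\'enyi's~\cite{Ren57}, and the monic polynomial attached to a repeated remainder
goes back to Parry~\cite{Par60}. Boker, Henzinger and Otop~\cite{BHO15} apply
such expansions to discounted sums. Playing the pigeonhole principle against a
polynomial equation is the plan of~\cite{CDH09,BCV22}, and exchanging suffixes is
the usual move in fooling-set arguments. Our contribution is the observation that
the exchange produces all three signs, together with the resulting
Theorem~\ref{thm:three}, which we have not seen stated elsewhere.

\paragraph{Integer discount-factors.}
The comparator of~\cite{BCV22} guesses the digits and carries of a subtraction,
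and its analysis takes six lemmas. Bansal and Vardi~\cite{BV19} replaced it with
a deterministic automaton that stores a gap, in the sense of Boker and
Henzinger~\cite{BH14}. For equality, this construction is already
in~\cite{Fro92}; see also~\cite{BRV23} and the recent generalization
in~\cite{BGRRV26}. We use this automaton and claim no novelty for it. We include
its correctness proof, which here takes a few lines and also covers the small
weight bounds $\mu<d-1$.

\section{Preliminaries}\label{Sec:Prelims}

Fix a rational \emph{discount-factor} $d>1$ and an integer $\mu\geq1$, and let
$\Sigma=\{0,\dots,\mu\}$. The \emph{discounted sum} of
$A=A[0]A[1]\dots\in\Sigma^\omega$ is $\DSum{A}{d}=\sum_{i\geq0}A[i]/d^i$.

\begin{defi}[B\"uchi automaton]
A \emph{B\"uchi automaton} is a nondeterministic finite automaton that accepts an
infinite word if some run on it starts in an initial state and visits accepting
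states infinitely often. The language of such an automaton is
\emph{$\omega$-regular}.
\end{defi}

\begin{defi}[Discounted-sum comparator~\cite{BCV22}]
Regard a pair $A,B\in\Sigma^\omega$ as one word $W=(A,B)$ over
$\Sigma\times\Sigma$, and put
\[
  \Delta(W)=\DSum{A}{d}-\DSum{B}{d}.
\]
For $R\in\{<,\leq,=,\neq,\geq,>\}$, a \emph{DS-comparator for $R$} is an
automaton with language $\{W:\Delta(W)\mathrel{R}0\}$. We call the comparator
\emph{$\omega$-regular} if this language is.
\end{defi}

\subsection*{Notation and Terminology}
From now on, words are over $\Sigma\times\Sigma$. The \emph{gap} of a finite word
is defined by
\[
  \gap(\varepsilon)=0,\qquad \gap\bigl(u\,(a,b)\bigr)=d\cdot\gap(u)+a-b.
\]
Thus the gap of $(a_0,b_0)\dots(a_n,b_n)$ is $\sum_{i=0}^n(a_i-b_i)\,d^{\,n-i}$.
We write $T=\sum_{i\geq1}\mu/d^i=\mu/(d-1)$.

\section{Discounted-sum comparator}\label{Sec:DS}

We prove the theorem of~\cite{BCV22} in the following form, which gives the
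answer for each $\mu$ separately.

\begin{thm}\label{thm:main}
Let $d>1$ be rational, let $\mu\geq1$, and let $R\in\{<,\leq,=,\neq,\geq,>\}$.
The DS-comparator for $R$ is $\omega$-regular iff $d$ is an integer or $\mu<d-1$.
In that case it can be taken to be a deterministic B\"uchi automaton with
$2\floor{\mu/(d-1)}+3$ states. In particular, it is $\omega$-regular for all
$\mu$ iff $d$ is an integer.
\end{thm}

Both directions rest on one identity. For a finite word $u$ and an infinite word
$v$, splitting the series $\Delta(uv)$ after $|u|$ terms gives
\begin{equation}\label{eq:cut}
  d^{\,|u|-1}\,\Delta(uv)=\gap(u)+\Delta(v)/d,
  \qquad\text{where } |\Delta(v)/d|\leq T.
\end{equation}

\begin{lem}\label{lem:bounded}
If the gaps of the prefixes of $W$ are bounded, then $\Delta(W)=0$.
\end{lem}
\begin{proof}
By~\eqref{eq:cut}, the sequence $d^n\Delta(W)$ is bounded, and $d>1$.
\end{proof}

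\subsection{Non-integer, rational discount-factor}\label{Sec:Rational}

\paragraph{Key ideas.}
When $\Delta(W)=0$, each suffix of $W$ exactly cancels the gap of the prefix
before it. If two prefixes with different gaps exchange their suffixes, then one
is left with a surplus and the other with a deficit. So it suffices to find a
single word $W$ whose gaps are bounded and pairwise distinct.

\begin{thm}\label{thm:three}
Let $d>1$ be a non-integer rational, let $\mu\geq d-1$, and let $\A$ be any
B\"uchi automaton over $\Sigma\times\Sigma$. There are three words, with
$\Delta<0$, $\Delta=0$ and $\Delta>0$ respectively, of which $\A$ accepts all or
none.
\end{thm}
\begin{proof}
\emph{The word.} Define words $u_n$ of length $n+1$, with gaps $g_n=\gap(u_n)$,
by
\[
  u_0=(1,0),\qquad u_{n+1}=u_n\,(0,\floor{d\,g_n}).
\]
Then $g_0=1$ and $g_{n+1}=d\,g_n-\floor{d\,g_n}$, so every $g_n$ lies in $[0,1]$.
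The letters are in $\Sigma\times\Sigma$, since
$0\leq\floor{d\,g_n}\leq\floor{d}=\lceil d-1\rceil\leq\mu$. Let $W$ be the
infinite word with prefixes $u_n$, and write $W=u_nv_n$.
Lemma~\ref{lem:bounded} gives $\Delta(W)=0$, so $\Delta(v_n)/d=-g_n$
by~\eqref{eq:cut}.

\emph{The exchange.} As $\A$ is finite, there are $m<n$ such that $u_m$ and $u_n$
lead from the initial states to the same set of states. For every $v$, therefore,
$\A$ accepts $u_mv$ iff it accepts $u_nv$. Taking $v=v_n$ and $v=v_m$, we see
that $\A$ accepts all or none of $u_mv_n$, $W$ and $u_nv_m$. By~\eqref{eq:cut},
\[
  \Delta(u_mv_n)=\frac{g_m-g_n}{d^m},\qquad
  \Delta(W)=0,\qquad
  \Delta(u_nv_m)=\frac{g_n-g_m}{d^n}.
\]
These numbers have three different signs, provided that $g_n\neq g_m$.

To see this, write $d=p/q$ in lowest terms, so that $q\geq2$. Since $W$ begins
with $(1,0)$, the number $g_n-g_m$ is $d^n$ plus an integer combination of
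$1,d,\dots,d^{n-1}$. Hence $q^n(g_n-g_m)$ is an integer congruent to $p^n$
modulo $q$, and so it is not zero.
\end{proof}

\begin{cor}\label{cor:nonregular}
If $d>1$ is a non-integer rational and $\mu\geq d-1$, then none of the six
DS-comparators is $\omega$-regular.
\end{cor}
\begin{proof}
Each condition $\Delta\mathrel{R}0$ holds for one of the three signs and fails
for another.
\end{proof}

\subsection{Integer discount-factor}\label{Sec:Integer}

Now suppose that $d$ is an integer or that $\mu<d-1$. As in~\cite{BV19}, the
comparator stores the gap until it leaves $[-T,T]$.

\paragraph{Construction.}
The deterministic automaton $\A_d^R$ is defined as follows.
\begin{itemize}
\item Its states are the integers in $[-T,T]$ and two sinks $\oplus$ and
  $\ominus$, which loop on every letter. The initial state is $0$.
\item From an integer state $x$ on the letter $(a,b)$, let $y=dx+a-b$. The next
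  state is $\oplus$ if $y>T$, is $\ominus$ if $y<-T$, and is $y$ otherwise.
\item The sink $\oplus$ is accepting iff $1\mathrel{R}0$, the sink $\ominus$ is
  accepting iff $(-1)\mathrel{R}0$, and the integer states are accepting iff
  $0\mathrel{R}0$.
\end{itemize}
The transitions are well defined because $y$ is an integer: either $d$ is an
integer, or $T<1$ and hence $x=0$.

\begin{thm}\label{thm:regular}
If $d$ is an integer or $\mu<d-1$, then $\A_d^R$ is a DS-comparator for $R$ with
$2\floor{T}+3$ states.
\end{thm}
\begin{proof}
Until the run on $W$ enters a sink, its state is the gap of the prefix read. If
it never enters a sink, then $\Delta(W)=0$ by Lemma~\ref{lem:bounded}. If it
enters $\oplus$, then some prefix has gap greater than $T$, so $\Delta(W)>0$
by~\eqref{eq:cut}. Likewise, if it enters $\ominus$, then $\Delta(W)<0$. In each
case the run is accepting iff $\Delta(W)\mathrel{R}0$.
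\end{proof}

Corollary~\ref{cor:nonregular} and Theorem~\ref{thm:regular} together prove
Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{Sec:Conclusion}

We derived the characterization of $\omega$-regular discounted-sum comparators
from the identity~\eqref{eq:cut}, the pigeonhole principle and one congruence.
Nothing is lost in the size bound. For integer $d$, the automaton $\A_d^R$ has at
most $4\mu/d+3$ states, compared with the $\mathcal{O}(\mu^2/d)$ of~\cite{BCV22},
so it can be used in the inclusion algorithm of that paper.

Theorem~\ref{thm:three} also says more than non-regularity. Under its
hypotheses, no $\omega$-regular language contains one of the sets $\{\Delta<0\}$,
$\{\Delta=0\}$, $\{\Delta>0\}$ and is disjoint from another. For instance, a
B\"uchi automaton cannot identify the larger sum even if it may answer
arbitrarily on ties. Moreover, the three words in the proof all have first
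component $1\,0^\omega$. Applying the proof to an automaton that ignores this
component shows that the cut-point language
$\{B\in\Sigma^\omega:\DSum{B}{d}\geq1\}$ is not $\omega$-regular. Thus the
cut-point theorem of~\cite{CDH09,BCV22}, from which the original proof starts, is
recovered as a by-product.

\end{document}
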